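\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\begin{titlepage}
\begin{center}
{\large \bf
Gaugino Masses in Radion Mediated SUSY Breaking:\\
All Orders in the $F$-Term and Two-Loop Matching}
\vskip .15in
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute loop corrections to gaugino masses when SUSY is broken by the
$F$-term of the radion. At one loop we obtain the pole mass {\em exactly} in
the $F$-term, for one and two extra dimensions. On $S^1/Z_2$ the result is a
closed formula for the entire Kaluza-Klein (KK) tower, and it implies a mass
sum rule which is independent of the physics at the cut-off. On $T^2/Z_N$ we
find a logarithmic bulk divergence at third order in the $F$-term. No choice of
hypermultiplets cancels it, and it is absent for Scherk-Schwarz breaking, so
the two mechanisms differ in six dimensions. Finally, at first order in the
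$F$-term, we obtain the {\em two-loop} $\overline{\rm DR}$ gaugino mass at the
compactification scale of $S^1/Z_2$, with bulk matter, brane matter and Yukawa
couplings.
\end{abstract}
\end{titlepage}

\section{Introduction}

Suppose that gauge fields propagate in $\delta$ extra dimensions of size $R$ and
that the radion has an $F$-term. Chacko and Luty \cite{cl} showed that the
gaugino then has a tree-level mass $m$. Kobayashi and Yoshioka \cite{ky} found a
loop contribution proportional to the number of KK states,
$N_{KK}\sim(\Lambda R)^\delta$, where $\Lambda$ is the cut-off. Agashe
\cite{agashe} combined the two effects and obtained
\begin{equation}
M\approx m\left[1+2a\,b_{KK}\left(\frac{\hat V_\delta-1}{\delta}
+\ln\Lambda R\right)\right],\qquad a\equiv\frac{g^2}{16\pi^2},
\label{old}
\end{equation}
in which $N_{KK}$ has canceled. Here $g$ is the $4D$ gauge coupling, $b_{KK}$ is
the $\beta$-function coefficient of a KK level and $\hat V_\delta$ is the volume
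of the unit ball. Apart from replacing the KK sum by an integral,
Eq.~(\ref{old}) involves two approximations:\\
1) it is of first order in the $F$-term, so that it requires $mR\ll1$,\\
and\\
2) it is of one-loop order.

There has since been progress on both points. For $\delta=1$, the radion
$F$-term is equivalent to a Scherk-Schwarz (SS) twist, which gives the
{\em tree-level} spectrum for any $mR$ \cite{mp}. The {\em one-loop} KK
thresholds for gauge couplings are known exactly, and their dependence on $R$
follows from holomorphy \cite{cprt}. The one-loop cancellation of the power-law
term has also been seen in string models \cite{abel}. Other closely related
results are the one-loop {\em scalar} masses for arbitrary twist
\cite{adpq,tkm,lee} and the one-loop KK masses in untwisted,
non-supersymmetric models \cite{cms}. To our knowledge, neither the one-loop
gaugino mass at finite $mR$ nor its two-loop matching condition has been given.

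In this paper we remove each approximation in turn. We consider $\delta=1,2$.
(For $\delta\geq3$ the bulk has sixteen supercharges, so that a generic KK level
has $b_{KK}=0$.) Sections \ref{spectrum} and \ref{level} give the spectrum and
the contribution of one KK level. In section \ref{allF} we sum over the levels
to get the pole masses to all orders in $mR$, Eqs.~(\ref{five}) and
(\ref{six}). In section \ref{higher} we go beyond one loop for $\delta=1$; the
result is Eq.~(\ref{twoloop}).

\section{KK Spectrum with a Radion $F$-Term}
\label{spectrum}

The extra dimensions form a flat orbifold: $S^1/Z_2$ of radius $R$ (for which
we set $N=2$) or $T^2/Z_N$ with $N=2,3,4,6$. The gauge group is simple and
unbroken, with adjoint Casimir $C$.\footnote{At one loop our results apply
separately to each factor of the SM gauge group, with $C=0$ for $U(1)$.}
The bulk contains the vector multiplet $(V,\Phi)$ and hypermultiplets
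$(Q,Q^c)$, in which $Q$ has a zero-mode. The total Dynkin index of the $Q$'s is
$t_H$, and that of the chiral multiplets on the branes is $t_B$. We define
\begin{equation}
b_0=t_H+t_B-3C,\qquad b_{KK}=2(t_H-C),\qquad b_{br}=b_0-b_{KK}/N .
\end{equation}
We assume that anomalies cancel and that there are no supersymmetric masses or
vevs. Gravity is decoupled, and the radion is the only source of SUSY breaking.

Let $T$ be the chiral superfield whose real part is the volume of the extra
dimensions in units of its vev,\footnote{The radion of \cite{agashe} is
$T^{-1/\delta}/R$. In terms of its $F$-term, $m=\delta F_TR/2$; the gaugino
mass is normalized there without the factor $-1/2$.}
\begin{equation}
T=1-2m\,\theta^2,\qquad m\ \hbox{real}.
\end{equation}
In $4D$ superspace \cite{agw,mp}, with gauge couplings implicit, the bulk
Lagrangian is
\begin{align}
{\cal L}={}&\int d^2\theta\left(\tfrac14T\,W^\alpha W_\alpha+Q^c\nabla Q\right)
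+\hbox{h.c.}\nonumber\\
&+\int d^4\theta\left[({\rm Re}\,T)^{1-2/\delta}K(V,\Phi)
+({\rm Re}\,T)^{1/\delta}\left(Q^\dagger Q+Q^{c\dagger}Q^c\right)\right].
\label{action}
\end{align}
Here $\nabla$ is the covariant derivative along the extra dimensions and $K$ is
the kinetic term of $\Phi$, which contains $F_{\mu i}^2$. The powers of
${\rm Re}\,T$ are fixed because the $F_{\mu i}^2$ term scales as $R^{\delta-2}$
and the KK masses as $1/R$, while ${\rm Im}\,T$ appears only as a vacuum angle.
For $\delta=1$ this is the action of \cite{mp}. For $\delta=2$ we take it as the
definition of radion mediation.

The branes also carry gauge kinetic terms which do not depend on $T$. Together
they add $h(\mu)$ to $1/g^2$. We count $g^2h$ as a one-loop quantity, as
suggested by naive dimensional analysis \cite{cprt}.

By a {\em level} we mean a real, orbifold-invariant eigenfunction of the
Laplacian with eigenvalue $\kappa^2>0$. A sum over levels is thus $1/N$ times a
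sum over the non-zero KK momenta. In Feynman gauge all the bosons of $(V,\Phi)$
at a given level have mass $\kappa$. The fermions $\lambda$ (in $V$) and $\chi$
(in $\Phi$) have the mass matrix
\begin{equation}
{\cal M}=\begin{pmatrix}m&\kappa\\ \kappa&m'\end{pmatrix},\qquad
m'=\begin{cases}m,&\delta=1,\\ 0,&\delta=2.\end{cases}
\label{matrix}
\end{equation}
The first case is the result of \cite{mp}. The second holds because $T$ does not
multiply $K$ when $\delta=2$. We denote the (signed) eigenvalues of ${\cal M}$
by $\nu_\pm$ and the squared $\lambda$-components of the eigenvectors by
$u_\pm$:
\begin{align}
\delta=1:&\quad\nu_\pm=m\pm\kappa,& u_\pm&=\tfrac12,\nonumber\\
\delta=2:&\quad\nu_\pm=\tfrac12m\pm\sqrt{\kappa^2+m^2/4},&
u_\pm&=\nu_\pm/(2\nu_\pm-m).
\label{eigen}
\end{align}

For the hypermultiplets we use
$\ln{\rm Re}\,T=-m\theta^2-m\bar\theta^2-m^2\theta^2\bar\theta^2$ and rescale
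$Q$ and $Q^c$ by $1+m\theta^2/\delta$. This gives a soft scalar mass $\tilde m$
and a superpotential $\kappa(1+w\theta^2)Q^cQ$, where
\begin{equation}
\tilde m^2=m^2/\delta,\qquad w=2m/\delta=m+m' .
\end{equation}
The fermion therefore has Dirac mass $\kappa$, and the scalars
$s_\pm=(q\mp q^{c*})/\sqrt2$ have squared masses
\begin{equation}
\sigma_\pm^2=\kappa^2+\tilde m^2\pm\kappa w .
\end{equation}

\section{Gaugino Self-Energy from One KK Level}
\label{level}

The zero-mode gaugino has a flat profile. Its couplings are thus diagonal in
the levels and all have strength $g$, so that each level gives an ordinary $4D$
self-energy. We use dimensional reduction with minimal subtraction
($\overline{\rm DR}$). For an internal fermion and boson of masses $m_f$ and
$m_b$, the on-shell integrals are
\begin{equation}
B_r(m_f,m_b)=-\int_0^1dx\,x^r
\ln\frac{(1-x)m_f^2+xm_b^2-x(1-x)m^2-i0}{\mu^2}.
\label{B}
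\end{equation}
With $A(z)=z\,[1-\ln(z/\mu^2)]$ they obey the usual reduction formula
\begin{equation}
2m^2B_1=(m^2+m_f^2-m_b^2)B_0+A(m_b^2)-A(m_f^2).
\label{pv}
\end{equation}

The shifts of the pole mass are standard \cite{pole}. A gauge boson gives
$aC(4m_fB_0-2mB_1)$. A complex scalar and a Weyl fermion of index $t$ give
$-2at\,mB_1$. A complex scalar and a Dirac fermion, with a scalar
(pseudoscalar) coupling $g$ to the gaugino, give $-2at(mB_1\pm m_fB_0)$.

In the vector multiplet, the gauge boson couples the zero-mode to $\lambda$
(weight $u_\pm$), and the scalar of $\Phi$ couples it to $\chi$ (weight
$1-u_\pm$). In the hypermultiplet, the coupling
$-\sqrt2g(q^*\psi\lambda-q^c\bar\psi^c\bar\lambda)$ is scalar for $s_+$ and
pseudoscalar for $s_-$. Hence a level contributes $a(Cf_V+t_Hf_H)$, with
\begin{align}
f_V&=\sum_\pm\left[4u_\pm\nu_\pm B_0(\nu_\pm,\kappa)
-2mB_1(\nu_\pm,\kappa)\right],\label{fV}\\
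f_H&=-2\sum_\pm\left[mB_1(\kappa,\sigma_\pm)
\pm\kappa B_0(\kappa,\sigma_\pm)\right].\label{fH}
\end{align}

For the zero-modes and the brane fields, let $L=\ln(\mu^2/m^2)$.
Eq.~(\ref{B}) gives $B_0(m,0)=L+2$, $2B_1(m,0)=L+3$, $2B_1(0,0)=L+2+i\pi$ and
\begin{equation}
2B_1(0,\tilde m)=\begin{cases}L+1,&\delta=1,\\
L+\frac32+\ln2+\frac{i\pi}4,&\delta=2.\end{cases}
\end{equation}
The brane scalars can be taken to be massless, since their masses arise only at
one loop. The complex pole mass is then
\begin{align}
M_{\rm pole}={}&m(1-g^2h)
+am\left[C(3L+5)-2t_HB_1(0,\tilde m)-t_B(L+2+i\pi)\right]\nonumber\\
&+a\sum_{\rm levels}(Cf_V+t_Hf_H),
\label{master}
\end{align}
where the sum must be done before the regulator is removed. We have made no
expansion in $m/\kappa$.

\section{Gaugino Masses to All Orders in the $F$-Term}
\label{allF}

\subsection{One Extra Dimension}

Here $\nu_\pm^2=\sigma_\pm^2=(\kappa\pm m)^2$. The coefficient of $B_0$ in
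Eq.~(\ref{pv}) is then $2m\nu_\pm$ for the vector multiplet and $\mp2m\kappa$
for the hypermultiplet. So the $B_0$ terms {\em cancel} in both
Eqs.~(\ref{fV}) and (\ref{fH}), leaving
\begin{equation}
f_V=-f_H=\frac1m\sum_\pm\left[A\big((\kappa\pm m)^2\big)-A(\kappa^2)\right].
\label{tadpoles}
\end{equation}

Now $-A(z)/16\pi^2$ is the Euclidean propagator at coincident points. We use
Poisson resummation, as in \cite{cms}, to write its sum over
$\kappa=n/R$ in terms of the $5D$ propagator $1/(8\pi^2|x|^3)$ at the distances
$2\pi Rj$. With $\alpha\equiv mR$,
\begin{equation}
\sum_{n=-\infty}^\infty A\big((m+n/R)^2\big)
=(j=0\ \hbox{term})-\frac1{\pi^2R^2}\sum_{j\geq1}\frac{\cos2\pi j\alpha}{j^3}.
\end{equation}
The $j=0$ term contains all the power divergences. It does not depend on $m$,
which only shifts the $5D$ loop momentum, and so it drops out of
Eq.~(\ref{tadpoles}). The cancellation of $N_{KK}$ thus holds for {\em any}
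$F$-term. Subtracting the $n=0$ term, we get
\begin{equation}
\sum_{\rm levels}f_V=\frac{{\cal S}(\alpha)}{\pi^2R^2m}-m(L+1),\qquad
{\cal S}(\alpha)\equiv\zeta(3)-{\rm Re}\,{\rm Li}_3(e^{2\pi i\alpha}).
\label{sum5}
\end{equation}
The same function appears in the brane scalar masses \cite{adpq}.

This calculation also gives the masses of the KK gauginos. The tree-level
eigenstates have profiles $(\lambda,\chi)\propto(\cos ny/R,\,\sin ny/R)$ and
signed masses $m_n=(n+\alpha)/R$, where $n$ is any integer. Consider the
$SU(2)_R$ rotation of the gauginos and hypermultiplet scalars through the angle
$ny/R$. It preserves the boundary conditions and the bulk vertices used above.
It multiplies $\lambda$ on each brane by $\pm1$, which does not affect the brane
loops or $h$. It maps the $n$-th state to the zero-mode and replaces $m$ by
$m_n$. The self-energy of this state is therefore given by Eq.~(\ref{master})
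with $m\to m_n$. The signed masses are all distinct and these vertices conserve
CP, so mixing between the states affects the poles only at order $a^2$.

Inserting Eq.~(\ref{sum5}) in Eq.~(\ref{master}), and using $b_{br}=t_B-2C$, we
obtain for $0<|m_n|\ll\Lambda$
\begin{equation}
\boxed{\,M_n=m_n\left[1-g^2h(\mu)
-a\,b_{br}\left(\ln\frac{\mu^2}{m_n^2}+2\right)
-\frac{a\,b_{KK}\,{\cal S}(\alpha)}{2\pi^2(n+\alpha)^2}-i\pi a\,t_B\right]}
\label{five}
\end{equation}
The imaginary part is due to decays into brane fields. The $\mu$-dependence
cancels against the known running of the brane terms,
$dh/d\ln\mu=-b_{br}/8\pi^2$ \cite{cprt}.

For small $\alpha$ we have
${\cal S}\approx\pi^2\alpha^2[3-\ln(2\pi\alpha)^2]$, and the KK levels
contribute
\begin{equation}
\Delta M/m=a\,b_{KK}\left[\ln(2\pi R\mu)-1\right]
\label{small}
\end{equation}
to the zero-mode. For $\mu\sim\Lambda$ this reproduces the logarithm in
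Eq.~(\ref{old}), given that the orbifold has half as many levels as the circle.
The constant in Eq.~(\ref{old}) cannot be separated from $h$.

Since $h$ multiplies all the masses by the same factor, we can eliminate it. The
real parts of the signed masses obey, for $0<\alpha<1$,
\begin{align}
M_1+M_{-1}-2M_0=\frac aR\bigg\{&2b_{br}\big[(1+\alpha)\ln(1+\alpha)
-(1-\alpha)\ln(1-\alpha)\nonumber\\
&-2\alpha\ln\alpha\big]
+\frac{b_{KK}\,{\cal S}(\alpha)}{\pi^2\alpha(1-\alpha^2)}\bigg\}.
\label{sumrule}
\end{align}
In other words, $M_0$ equals half the splitting of the first KK pair, up to a
correction which involves {\em no} parameter from the cut-off scale. For
example, at $\alpha=1/2$ we have $M_{-1}=-M_0$ and ${\cal S}=7\zeta(3)/4$, so
that
\begin{equation}
\frac{M_1}{M_0}=3+a\left[6\,b_{br}\ln3+\frac{28\zeta(3)}{3\pi^2}\,b_{KK}\right].
\end{equation}

\subsection{Two Extra Dimensions}

Now the $B_0$ terms do not cancel. To isolate the divergences of the KK sum we
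need $f_V$ and $f_H$ through order $1/\kappa^2$. We allow $m'$ to be complex
for the moment, since this will provide a check.

With $y=1-x$, Eq.~(\ref{fV}) can be written for large $\kappa$ as
\begin{align}
f_V&=-\int_0^1dy\left[4\,{\rm Re}\,({\cal M}X)_{11}
-2m(1-y)\,{\rm tr}\,X\right],\nonumber\\
X&=\ln\frac{y{\cal M}^\dagger{\cal M}+(1-y)\kappa^2-y(1-y)m^2}{\mu^2}.
\end{align}
The matrix in the numerator has off-diagonal entries $y\kappa w$ and
$y\kappa w^*$, where $w=m+m'$. Its diagonal entries are $\kappa^2+e_j$, with
$e_1=y^2m^2$ and $e_2=y|m'|^2-y(1-y)m^2$. Expanding the logarithm,
\begin{align}
X_{jj}&=\ln\frac{\kappa^2}{\mu^2}+\frac{e_j-y^2|w|^2/2}{\kappa^2}+\dots,
\nonumber\\
\kappa X_{21}&=yw^*\left[1+\frac{y^2|w|^2/3-(e_1+e_2)/2}{\kappa^2}+\dots\right].
\end{align}
In Eq.~(\ref{fH}) the arguments of the logarithms are
$\kappa^2\pm x\kappa|w|+E$, with $E=x\tilde m^2-x(1-x)m^2$, and the $B_0$ term
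acquires the factor ${\rm Re}\,w/|w|$. This gives
\begin{align}
f_H=2\int_0^1dx\,\bigg\{&mx\left[2\ln\frac{\kappa^2}{\mu^2}
+\frac{2E-x^2|w|^2}{\kappa^2}\right]\nonumber\\
&+2x\,{\rm Re}\,w\left[1+\frac{x^2|w|^2/3-E}{\kappa^2}\right]\bigg\}+\dots
\end{align}
The integrands are polynomials. Omitting the terms which average to zero over
the phase of $m'$ (and which vanish for $m'=0$), we find
\begin{equation}
Cf_V+t_Hf_H=-b_{KK}\,m\left(\ln\frac{\mu^2}{\kappa^2}-1\right)
-\frac{5C+t_H}6\,\frac{m\,(m^2-|m'|^2)}{\kappa^2}+r(\kappa).
\label{expand}
\end{equation}
The remainder is $r=O(m^5/\kappa^4)$, because $f_V$ and $f_H$ are even in
$\kappa$.

The sum of the $1/\kappa^2$ term diverges logarithmically. Consider first an SS
twist, for which the gaugino masses are $|\vec p\pm\vec m|$, where $\vec p$ is
the KK momentum. This corresponds to $m'=me^{2i\varphi}$, with $\varphi$ the
angle between $\vec p$ and $\vec m$. The divergence then {\em vanishes}, for the
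vector multiplet and the hypermultiplet separately. It has to, since a twist
cannot be detected locally, and this checks both coefficients in
Eq.~(\ref{expand}).

In radion mediation, however, $m'=0$ and the divergence remains. From here on
we set $m'=0$, so that Eq.~(\ref{expand}) defines $r(\kappa)$ exactly in terms
of Eqs.~(\ref{eigen})--(\ref{fH}).

Let the torus have area ${\cal A}$ and complex structure $\tau=\tau_1+i\tau_2$,
and let $\zeta_K(s)=\sum_{\vec p\neq0}|\vec p\,|^{-2s}$. Kronecker's limit
formula and the functional equation \cite{siegel} give
\begin{align}
\zeta_K(\epsilon)&=-1-\epsilon\ln\left({\cal A}\tau_2|\eta(\tau)|^4\right)
+O(\epsilon^2),\nonumber\\
\zeta_K(1+\epsilon)&=\frac{\cal A}{4\pi}\left[\frac1\epsilon
+\ln\frac{\cal A}{\tau_2|\eta(\tau)|^4}+2\gamma_E-2\ln4\pi\right]+O(\epsilon).
\end{align}
In $4-2\epsilon$ dimensions the first term of Eq.~(\ref{expand}) is
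$-b_{KK}\,m\,(1/\epsilon-1)(\mu/\kappa)^{2\epsilon}$, and the second is
proportional to $\kappa^{-2-2\epsilon}$. These two formulae therefore do the
divergent sums, and Eq.~(\ref{master}) becomes
\begin{equation}
\boxed{\begin{aligned}
M_{\rm pole}={}&m(1-g^2h)+am\Big[-b_0L+5C-t_B(2+i\pi)\\
&-t_H\Big(\frac32+\ln2+\frac{i\pi}4\Big)
+\frac{b_{KK}}N\Big(\ln\big(\mu^2{\cal A}\tau_2|\eta|^4\big)-1\Big)\Big]\\
&-\frac{a\,(5C+t_H)}{24\pi N}\,m^3{\cal A}\,
\ln\frac{\Lambda_3^2\,{\cal A}}{\tau_2|\eta|^4}
+\frac aN\sum_{\vec p\neq0}r(|\vec p\,|)
\end{aligned}}
\label{six}
\end{equation}
The last sum converges absolutely.

The pole at order $m$ is proportional to $b_{br}$ and is absorbed in $h$, as for
$\delta=1$. The pole at order $m^3$ is proportional to $g^2{\cal A}/N$, which is
the squared $6D$ gauge coupling. It is thus a local {\em bulk} divergence. It
requires a counterterm $\propto m|m|^2\lambda\lambda$, whose finite part
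defines the scale $\Lambda_3$.

Since $5C+t_H>0$, this counterterm is needed for every choice of
hypermultiplets, including those with $b_{KK}=0$. So the equivalence of radion
mediation and SS breaking does not extend to $\delta=2$: both the tree-level
spectra and the divergences differ. The new term is invisible at first order in
the $F$-term, and it is as large as the logarithm in Eq.~(\ref{old}) when
$mR\sim1$.

\section{Gaugino Masses Beyond One Loop}
\label{higher}

We now take $\delta=1$ and work to first order in $m$. Here $M$ denotes the
running mass in the $4D$ theory of the zero-modes and brane fields. We label
its chiral multiplets by $i$, with Dynkin index $t_i$, Casimir $C_i$ and
wavefunction $Z_i$. We set $n_i=1$ for a bulk field and $n_i=0$ for a brane
field. We assume that there are no gauge singlets, and we allow Yukawa couplings
$\frac16Y_{ijk}\phi_i\phi_j\phi_k$ on one of the branes.

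\subsection{Holomorphy}

We use three known results, valid to all orders in perturbation theory.\\
1) A shift of ${\rm Im}\,T$ can change only the vacuum angle. The holomorphic
coupling is therefore linear in $T$ \cite{cprt}:
$g_h^{-2}=T/\hat g^2+c(\mu)$, where $\hat g^{-2}=2\pi R/g_5^2$ and $c$ does not
depend on $R$. This defines the renormalized $5D$ coupling $g_5$.\\
2) The canonical coupling $g_c$, which runs with the
Novikov-Shifman-Vainshtein-Zakharov (NSVZ) $\beta$-function, obeys \cite{sv}
\begin{equation}
\frac{8\pi^2}{g_c^2}+C\ln g_c^2+\sum_it_i\ln Z_i=8\pi^2\,{\rm Re}\,g_h^{-2}.
\label{sv}
\end{equation}
3) The gaugino mass is $-[\ln g^{-2}]_{\theta^2}$, once the coupling is
continued into superspace \cite{aglr}. In our case the continuation is
$R\to R\,{\rm Re}\,T$, so that
\begin{equation}
M=m\,{\cal D}\ln g^{-2},\qquad{\cal D}\equiv\partial/\partial\ln R,
\label{cont}
\end{equation}
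with $\mu$ and the $5D$ parameters held fixed.

Applying ${\cal D}$ to Eq.~(\ref{sv}) gives, in the NSVZ scheme,
\begin{equation}
(1-2a_cC)\,\frac{M_c}m=\frac{g_c^2}{\hat g^2}-2a_c\sum_it_i\,{\cal D}\ln Z_i .
\label{exact}
\end{equation}
This shows what happens to the leading higher-loop terms $(aN_{KK})^k$, which
are all of order one at strong coupling. They are proportional to
$(g_5^2\Lambda)^k$ and do not depend on $R$. They only renormalize $g_5$ and
rescale the $Z_i$ by constants, and so they drop out of Eq.~(\ref{exact}).

Eq.~(\ref{exact}) also shows that the {\em two}-loop mass requires only the
{\em one}-loop $Z_i$, including their finite parts. This is the method used for
gauge mediation in \cite{aglr}.

\subsection{KK Thresholds for the Wavefunctions}

Define $y_i^{(n)}=\sum|Y_{ijk}|^2/32\pi^2$, where the sum is over the ordered
pairs $(j,k)$ which contain exactly $n$ bulk fields. The one-loop anomalous
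dimension is $\gamma_i=\sum_ny_i^{(n)}-2aC_i$. At tree level
$Z_i\propto R^{n_i}$, so that to leading order
\begin{equation}
{\cal D}a=-a,\qquad{\cal D}y_i^{(n)}=-(n_i+n)\,y_i^{(n)} .
\label{scaling}
\end{equation}

At zero external momentum, each one-loop supergraph for $Z_i$ equals the
corresponding term of $\gamma_i$ times $16\pi^2\int d^4k/[(2\pi)^4k^4]$. If a
bulk line begins and ends on the brane, its KK sum multiplies the integrand by
\begin{equation}
\sum_{l=-\infty}^\infty\frac{k^2}{k^2+l^2/R^2}=z\coth z,\qquad z=\pi Rk .
\end{equation}
With $n$ such lines the factor is $(z\coth z)^n$. We may subtract $z^n$, whose
integral is scaleless, and the rest is UV finite. Its IR pole is that of the
zero-mode graph and is removed in the matching. The region $k<k_0\ll1/R$
contributes $-1/\epsilon-1+\ln(k_0^2/\mu^2)$. The $\overline{\rm DR}$ threshold
is thus
\begin{equation}
J_n=\lim_{z_0\to0}\left[2\int_{z_0}^\infty dz\,z^{n-1}(\coth^nz-1)
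+2\ln\frac{z_0}{\pi R\mu}-1\right].
\end{equation}
The integral tends to $-\ln2z_0$ for $n=1$ and to $1-\ln2z_0$ for $n=2$. Hence
\begin{equation}
J_1=-1-\ell,\qquad J_2=1-\ell,\qquad\ell\equiv2\ln(2\pi R\mu).
\end{equation}

The gauge loop of a brane field has one bulk line. For the zero-mode of a bulk
field there is no gauge threshold, because at each level the loop with $V$
cancels the loop with $\Phi$ and $Q^c$. We obtain
\begin{equation}
\ln Z_i=n_i\left(\ln R+\frac{\rho_i}R\right)
+\left[y_i^{(1)}-2aC_i(1-n_i)\right]J_1+y_i^{(2)}J_2+\dots,
\label{Z}
\end{equation}
where the omitted terms are independent of $R$ or of higher order. The constant
$\rho_i(\mu)$ comes from the brane kinetic terms of a bulk field. We count
$\rho_i/R\sim1/(\Lambda R)$ as one loop, as we did for $g^2h$.

We can check $J_1$ and $J_2$ against a component calculation. The soft mass of
a brane field is $-m^2({\cal D}^2-{\cal D})\ln Z_i$. At $\ell=0$, for a brane
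Higgs coupled to bulk quarks, Eq.~(\ref{Z}) gives $(8aC_i-16y_i^{(2)})m^2$.
Summed over the electroweak gauge groups, this is
\begin{equation}
m_{H_u}^2=\left[\frac{3(g_2^2+g_1^2/5)}{8\pi^2}-\frac{3y_t^2}{\pi^2}\right]m^2,
\end{equation}
which is Eq.~(4.2) of \cite{tkm}.

\subsection{The Two-Loop Mass}

The $\overline{\rm DR}$ coupling differs from $g_c$ at two loops. According to
Eq.~(2.24) of \cite{jjn},\footnote{A further term linear in $a$ and
$y_i^{(n)}$ would spoil the one-loop running of $g_h$ in Eq.~(\ref{sv}), so
there is no ambiguity at this order.}
\begin{equation}
\frac{8\pi^2}{g_c^2}=\frac1{2a}+\frac12\Big(\sum_it_i\gamma_i-a\,b_0C\Big).
\end{equation}
We insert this in Eq.~(\ref{sv}), apply ${\cal D}$ and use Eq.~(\ref{cont}):
\begin{equation}
(1-2aC)\frac Mm=\frac{g^2}{\hat g^2}-a^2b_0C
-a\sum_it_i\left(2\,{\cal D}\ln Z_i+{\cal D}\gamma_i\right).
\label{step}
\end{equation}
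Using Eqs.~(\ref{scaling}) and (\ref{Z}) and ${\cal D}\ell=2$, we have at
$\ell=0$
\begin{align}
{\cal D}\ln Z_i&=n_i(1-\rho_i/R)+(1-n_i)\big(2aC_i-y_i^{(1)}\big)
-(4+n_i)\,y_i^{(2)},\nonumber\\
{\cal D}\gamma_i&=2aC_i-\sum_n(n_i+n)\,y_i^{(n)} .
\end{align}
Let $S_B$ and $S_H$ be the sums of $t_iC_i$ over brane and bulk fields,
respectively, and let $\rho=\sum_in_it_i\rho_i$. The $\overline{\rm DR}$ gaugino
mass at $\mu=1/(2\pi R)$ is then given, up to three-loop terms, by
\begin{equation}
\boxed{\begin{aligned}
(1-2aC)\frac Mm={}&\frac{g^2}{\hat g^2}-2a\Big(t_H-\frac\rho R\Big)
-a^2\left(b_0C+6S_B+2S_H\right)\\
&+a\sum_it_i\left[n_i\,y_i^{(0)}+(3-n_i)\,y_i^{(1)}+(10+3n_i)\,y_i^{(2)}\right]
\end{aligned}}
\label{twoloop}
\end{equation}
If all the matter is on the branes, as in \cite{agashe}, then $\rho$ and the
Yukawa terms are absent:
\begin{equation}
\frac Mm=\frac{g^2/\hat g^2-a^2(b_0C+6S_B)}{1-2aC}.
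\label{branecase}
\end{equation}
In this case the physics at the cut-off enters $M/g^2$, through two loops, only
via the renormalized $5D$ gauge coupling.

There are three checks of Eq.~(\ref{twoloop}).

1) At one loop,
$g^{-2}=\hat g^{-2}+h+(b_{KK}/8\pi^2)\sum_{n\geq1}\ln(\mu R/n)$. The regularized
sum is $-\ell/4$, so that $g^2/\hat g^2=1-g^2h$ at $\ell=0$. Then
$M/m=1-g^2h-ab_{KK}$, in agreement with the diagrammatic result,
Eq.~(\ref{small}).

2) Keeping $\ell\neq0$ adds $4a^2S_B\ell$ to the numerator of
Eq.~(\ref{branecase}). This gives
$d\ln(M/g^2)/d\ln\mu=4a^2(b_0C+2S_B)$, which is the known two-loop running
\cite{pole}.

3) Take $Q$ in the adjoint representation and couple it to pairs of brane fields
by $\sqrt2g\,\tilde\phi Q\phi$. The $4D$ theory then has eight supercharges, and
$g^{-2}=\hat g^{-2}+h(\mu)$ is exact in perturbation theory. We must therefore
find $M/m=g^2/\hat g^2$. In this model $t_H=C$, $S_H=C^2$ and $b_0=t_B-2C$.
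Also, $y^{(0)}=at_B$ for $Q$ and $y_i^{(1)}=2aC_i$ for the brane fields. The
explicit two-loop terms in Eq.~(\ref{twoloop}) are then
\begin{equation}
-a^2(t_BC+6S_B)+a^2(t_BC+6S_B)=0 .
\end{equation}
Since $Z_Q\propto g^{-2}$, we have $t_H-\rho/R=Cg^2/\hat g^2$ to the required
order. The right-hand side of Eq.~(\ref{twoloop}) is thus
$(1-2aC)g^2/\hat g^2$, as it should be.

\section{Summary}

We have extended the one-loop, first-order result for radion mediated gaugino
masses in two directions.

At one loop we found the pole mass for an arbitrary radion $F$-term. With one
extra dimension, the power-law terms cancel exactly and the whole tower is given
by Eq.~(\ref{five}). It depends on a single brane parameter, which drops out of
the sum rule in Eq.~(\ref{sumrule}). With two extra dimensions the zero-mode
mass is given by Eq.~(\ref{six}). A second parameter is then unavoidable,
because of a bulk divergence proportional to $(5C+t_H)m^3$ which SS breaking
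does not have.

At first order in the $F$-term we found the two-loop matching condition for one
extra dimension, Eq.~(\ref{twoloop}). We have not computed two-loop terms at
finite $mR$ or for $\delta=2$, and we have not included bulk masses, warping or
gravitational loops.

\begin{thebibliography}{99}

\bibitem{cl} Z.~Chacko and M.~A.~Luty, hep-ph/0008103.

\bibitem{ky} T.~Kobayashi and K.~Yoshioka, Phys. Rev. Lett. {\bf 85} (2000)
5527.

\bibitem{agashe} K.~Agashe, hep-ph/0012182.

\bibitem{mp} D.~Marti and A.~Pomarol, hep-th/0106256;
D.~E.~Kaplan and N.~Weiner, hep-ph/0108001.

\bibitem{cprt} R.~Contino, L.~Pilo, R.~Rattazzi and E.~Trincherini,
hep-ph/0108102. For bulk masses and warping, see K.~Choi and I.-W.~Kim,
hep-th/0208071. For thresholds on a two-torus, see L.~Dixon, V.~Kaplunovsky and
J.~Louis, Nucl. Phys. {\bf B355} (1991) 649.

\bibitem{abel} S.~Abel, arXiv:1609.01311.

\bibitem{adpq} I.~Antoniadis, S.~Dimopoulos, A.~Pomarol and M.~Quir\'os,
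hep-ph/9810410; A.~Delgado, A.~Pomarol and M.~Quir\'os, hep-ph/9812489.

\bibitem{tkm} K.~Tobioka, R.~Kitano and H.~Murayama, arXiv:1511.04081.

\bibitem{lee} H.~M.~Lee, hep-th/0502093;
D.~M.~Ghilencea and H.~M.~Lee, hep-ph/0508221.

\bibitem{cms} H.-C.~Cheng, K.~T.~Matchev and M.~Schmaltz, hep-ph/0204342;
A.~Freitas, K.~Kong and D.~Wiegand, arXiv:1711.07526.

\bibitem{agw} N.~Arkani-Hamed, T.~Gregoire and J.~Wacker, hep-th/0101233.

\bibitem{pole} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9308222;
D.~Pierce, J.~Bagger, K.~Matchev and R.-J.~Zhang, hep-ph/9606211.

\bibitem{siegel} C.~L.~Siegel, {\em Lectures on Advanced Analytic Number
Theory} (Tata Institute, Bombay, 1961), Chapter 1.

\bibitem{sv} M.~A.~Shifman and A.~I.~Vainshtein, Nucl. Phys. {\bf B277} (1986)
456; N.~Arkani-Hamed and H.~Murayama, hep-th/9707133.

\bibitem{aglr} G.~F.~Giudice and R.~Rattazzi, hep-ph/9706540;
N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, hep-ph/9803290.

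\bibitem{jjn} I.~Jack, D.~R.~T.~Jones and C.~G.~North, hep-ph/9609325.

\end{thebibliography}

\end{document}
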